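\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\pcore}{\operatorname{O}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\QQ}{\mathbb{Q}}
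\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}

\title{Character values in blocks with defect groups of class $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Gluck conjectured that all irreducible characters of a $2$-block are $2$-rational whenever the defect group is rational of nilpotency class at most $2$. He settled the cases of solvable groups and of blocks of maximal defect. We prove the conjecture for all blocks and extend it to all primes: if a $p$-block of a group $G$ has a defect group $D$ of class at most $2$, then its character values lie in the field generated by the character values of $D$ and the $|G|_{p'}$-th roots of unity. The proof combines the Galois action on subsections with a result on fusion systems. It uses the blockwise Alperin weight conjecture, which was proved in a recent preprint (see \cite{OpenAI}).
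\end{abstract}
\textbf{Keywords:} blocks of finite groups, rational defect groups, Gluck's conjecture, subsections, fusion systems.
\tableofcontents

\section{Introduction}
Let $p$ be a prime, and let $G$ be a finite group of order $p^am$ with $p\nmid m$. Blocks are formed over a sufficiently large complete discrete valuation ring of characteristic $0$, whose residue field $F$ is algebraically closed of characteristic $p$. Let $B$ be a block of $G$ with defect group $D$. We write $\Irr(B)$ and $\IBr(B)$ for its irreducible ordinary and Brauer characters, and $l(B):=|\IBr(B)|$. The $n$-th cyclotomic field is denoted by $\QQ_n$, and
\[\GG:=\Gal(\QQ_{|G|}|\QQ_m).\]
For $\gamma\in\GG$ we fix an integer $\widetilde{\gamma}$ prime to $p$ such that $\gamma$ raises every $|G|$-th root of unity to its $\widetilde{\gamma}$-th power. Thus $\widetilde{\gamma}\equiv1\pmod m$. A character is called \emph{$p$-rational} if it is fixed by $\GG$, and a group is called \emph{rational} if all its characters have rational values. The following problem was posed in \cite{Gluck1} (see also Chapter~2 of \cite{SambaleBook}).

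\begin{Conjecture}[Gluck]\label{gluck}
Let $p=2$. If $D$ is rational and $D'\le\Z(D)$, then every $\chi\in\Irr(B)$ is $2$-rational.
\end{Conjecture}

Gluck proved this for solvable groups and for $|D|=8$, and he showed by examples that the condition $D'\le\Z(D)$ is needed (see \cite{Gluck1}). Later he settled the case where $D$ is a Sylow $2$-subgroup of $G$ (see \cite{Gluck2}). To our knowledge the general case has remained open. It is contained in the following result, in which $p$ is arbitrary and $D$ need not be rational.

\begin{Theorem}\label{main}
Let $B$ be a $p$-block of $G$ whose defect group $D$ has nilpotency class at most $2$. If $\gamma\in\GG$ fixes every irreducible character of $D$, then $\gamma$ fixes every $\chi\in\Irr(B)$.
\end{Theorem}

Our approach comes from Sambale's work \cite{Sambale} on minimal nonabelian defect groups. For one family of these groups he finds the $2$-conjugate characters by letting $\GG$ act on the subsections $(u,b_u)$ and on the corresponding generalized decomposition numbers. The necessary information on the blocks $b_u$ is read off from the fusion system. In that family $l(b_u)=1$ whenever $u\notin\Z(D)$. For general $D$ this fails, and an element which conjugates $u$ to $u^{\widetilde{\gamma}}$ may permute $\IBr(b_u)$ nontrivially (see Proposition~\ref{example}). We exclude this under the hypothesis of Theorem~\ref{main}. The main step is Theorem~\ref{fusion}, which finds such conjugating elements inside normal $p$-subgroups of the automorphism groups of the fusion system.

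To pass from the fusion system to Brauer characters we count weights. Here we take the main theorem of the preprint \cite{OpenAI} as given; it is stated as Theorem~\ref{awc} below. It enters only in Lemma~\ref{extension}. Everything else rests on standard block theory (see \cite{AKO,Navarro}), and none of our arguments uses the classification of the finite simple groups.

\section{Fusion systems}
We begin with two lemmas on group actions. For a finite group $L$ let $L^\circ$ be the subgroup generated by the Sylow $p$-subgroups of $L$. Note that $\pcore_p(L^\circ)=\pcore_p(L)$. Suppose that $L$ acts on a finite abelian $p$-group $W$, written additively, and let $T$ be a Sylow $p$-subgroup of $L$. We call the action \emph{admissible} if
\begin{enumerate}[(i)]
\item $T$ is abelian,
\item $T$ centralizes $[W,T]$,
\item $\C_L(W)$ is a $p$-group.
\end{enumerate}
These conditions do not depend on the choice of $T$, and they are inherited by subgroups of $L$. We use several times that a $p'$-automorphism of a $p$-group is trivial if it centralizes a normal subgroup and the corresponding quotient.

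\begin{Lemma}\label{core}
Let $L=L^\circ$ act admissibly on $W$, and let $N:=\pcore_p(L)$. Then $N\le\Z(L)$, and $N$ acts trivially on $[W,L]$ and on $W/\C_W(L)$. Moreover, the action of $L$ on $W/\C_W(L)$ is admissible.
\end{Lemma}
\begin{proof}
Every Sylow $p$-subgroup of $L$ contains $N$, and so it centralizes $N$ and $[W,N]$. Hence $N\le\Z(L)$ and $[W,N]\le\C_W(L)$. For $x\in L$ and $y\in N$ we obtain
\[(y-1)(x-1)W=(x-1)(y-1)W=0.\]
Thus $N$ centralizes $[W,L]$. Finally, a $p'$-element of $L$ which centralizes $W/\C_W(L)$ also centralizes $W$, so it is trivial.
\end{proof}

The next lemma provides orbits which are as long as possible. The reduction to the case where $T$ has only one maximal overgroup is a familiar device in the study of quadratic actions (see \cite{Kurzweil}).

\begin{Lemma}\label{orbit}
Let $L$ act admissibly on $W$, and let $T$ be a Sylow $p$-subgroup of $L$. Then every coset of $[W,L]$ in $W$ contains an element $w$ with $\C_T(w)\le\pcore_p(L)$.
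\end{Lemma}
\begin{proof}
We use induction on $|L|$. A coset of $[W,L]$ is a union of cosets of $[W,L^\circ]$, so we may assume $L=L^\circ$. We may also assume $T<L$. Set $N:=\pcore_p(L)$, and let $\mathcal{M}$ be the set of maximal subgroups of $L$ containing $T$.

\textbf{Case 1:} $|\mathcal{M}|\ge2$.\\
Choose $w$ in the given coset such that $|\C_T(w)|$ is minimal. Let $M\in\mathcal{M}$. By induction there exists $w_1\in w+[W,M^\circ]$ with $\C_T(w_1)\le\pcore_p(M)$. By Lemma~\ref{core}, $\pcore_p(M)$ fixes $w_1-w$. Therefore
\[\C_T(w_1)=\C_{\pcore_p(M)}(w_1)=\C_{\pcore_p(M)}(w)\le\C_T(w).\]
The choice of $w$ forces equality. It follows that
\[\C_T(w)\le I:=\bigcap_{M\in\mathcal{M}}\pcore_p(M).\]
Since $\N_L(T)$ permutes $\mathcal{M}$, it normalizes $I$. By Lemma~\ref{core}, $M^\circ$ centralizes $I$ for every $M\in\mathcal{M}$. The Frattini argument gives $M=M^\circ\N_M(T)$, so $I\unlhd M$. Two distinct members of $\mathcal{M}$ generate $L$. Hence $I\unlhd L$ and $\C_T(w)\le I\le N$.

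\textbf{Case 2:} $\mathcal{M}=\{M\}$.\\
As $L=L^\circ$, the subgroup $M$ is not normal in $L$. Choose $g\in L$ with $M_1:={^gM}\ne M$, and set $T_1:={^gT}$. Every Sylow $p$-subgroup of $M_1$ is conjugate to $T_1$ in $M_1$, so $M_1$ is the only maximal subgroup of $L$ containing it. We claim that
\begin{equation}\label{generate}
\langle t,T_1\rangle=L\qquad\text{for all }t\in T\setminus N.
\end{equation}
Otherwise $t\in M_1$, and $t$ lies in a Sylow $p$-subgroup $T_2$ of $M_1$. Then $\C_L(t)$ contains $T$ and $T_2$. No maximal subgroup of $L$ contains both of them, so $t\in\Z(L)$. This contradicts $t\notin N$.

We use bars for images in $\overline{W}:=W/\C_W(L)$. By Lemma~\ref{core}, $N$ acts trivially on $\overline{W}$. Next we show:
\begin{equation}\label{free}
\text{if }v\in\C_W(T_1)\text{ and }\overline{v}\text{ is fixed by some }t\in T\setminus N,\text{ then }\overline{v}=0.
\end{equation}
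Indeed, $L$ fixes $\overline{v}$ by \eqref{generate}. Hence $x\mapsto xv-v$ is a homomorphism $L\to\C_W(L)$. Its kernel contains $T_1$ and therefore $L^\circ=L$. This proves \eqref{free}. By symmetry, \eqref{free} remains true when $T$ and $T_1$ are interchanged.

Let $U:=[W,T_1]\le\C_W(T_1)$. Suppose for the moment that $\C_W(T)=\C_W(L)$. Then $[W,T]\le\C_W(L)$, so $T$ and all its conjugates centralize $\overline{W}$. By Lemma~\ref{core}, $L$ is a $p$-group, which we have excluded. Hence there is $v\in\C_W(T)$ with $\overline{v}\ne0$. By the symmetric form of \eqref{free}, the stabilizer of $\overline{v}$ in $T_1$ is $N$. Since the $T_1$-orbit of $\overline{v}$ lies in $\overline{v}+\overline{U}$, we get
\[|\overline{U}|\ge|T_1:N|=|T:N|.\]

Now let $w_0$ be any element of the given coset. By \eqref{free}, each of the $|T:N|-1$ nontrivial elements of $T/N$ fixes at most one point of $\overline{w_0}+\overline{U}$. Thus there exists $w\in w_0+U$ such that $\overline{w}$ is fixed by none of them. Then $\C_T(w)\le N$.
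\end{proof}

We apply this to fusion systems, for which we follow \cite{AKO}.

\begin{Theorem}\label{fusion}
Let $\FF$ be a saturated fusion system on a finite $p$-group $D$ with $D'\le\Z(D)$. Let $n$ be an integer such that every $x\in D$ is conjugate to $x^n$ in $D$. Then for every $\FF$-centric subgroup $Q\le D$ and every $u\in Q$ there exists $\alpha\in\pcore_p(\Aut_{\FF}(Q))$ with $\alpha(u)=u^n$.
\end{Theorem}
\begin{proof}
We have $D'\le\Z(D)\le\C_D(Q)=\Z(Q)$. In particular $Q\unlhd D$, and $Q$ is fully normalized. Hence
\[T:=\Aut_D(Q)\cong D/\Z(Q)\]
is an abelian Sylow $p$-subgroup of $\Aut_{\FF}(Q)$. Let $L:=\Aut_{\FF}(Q)^\circ$. Since $T$ centralizes $Q/\Z(Q)$, so does $L$. Consequently the abelian group
\[W:=\langle u\rangle\Z(Q)\]
is $L$-invariant. We write it multiplicatively. A $p'$-element of $\C_L(W)$ centralizes $\Z(Q)$ and $Q/\Z(Q)$, so it is trivial. Moreover, $[W,T]\le D'$ is centralized by $T$. Thus $L$ acts admissibly on $W$.

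For $v\in W$ the hypothesis yields $v^{n-1}=v^{-1}v^n\in D'$. Hence $T$ centralizes the $L$-invariant subgroup $\{v^{n-1}:v\in W\}$. Since $L$ is generated by conjugates of $T$, we conclude that
\begin{equation}\label{power}
v^{n-1}\in\C_W(L)\qquad\text{for all }v\in W.
\end{equation}
For $v\in W$ and $\beta\in L$ it follows that $(v^{-1}\beta(v))^{n-1}=1$. Therefore $v^n=v$ for all $v\in[W,L]$.

By Lemma~\ref{core} we may apply Lemma~\ref{orbit} to $W/\C_W(L)$. This gives $v\in[W,L]$ such that the stabilizer of $uv\C_W(L)$ in $T$ lies in $\pcore_p(L)$. By hypothesis there exists $\alpha\in T$ with $\alpha(uv)=(uv)^n$. According to \eqref{power}, $\alpha$ fixes $uv\C_W(L)$. Hence $\alpha\in\pcore_p(L)=\pcore_p(\Aut_{\FF}(Q))$. Now Lemma~\ref{core} shows $\alpha(v)=v$, and we obtain
\[\alpha(u)=(uv)^nv^{-1}=u^n.\qedhere\]
\end{proof}

\section{The $B$-subsections}
In this section the defect group $D$ is arbitrary. We fix a maximal $B$-subpair $(D,b_D)$ and denote the associated fusion system by $\FF$. For $u\in D$ let $b_u$ be the block of $\C_G(u)$ with $(\langle u\rangle,b_u)\le(D,b_D)$. Every $B$-subsection is conjugate to one of the subsections $(u,b_u)$. We also fix $\gamma\in\GG$ and set $n:=\widetilde{\gamma}$.

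\subsection{Generalized decomposition numbers}
The first lemma is the usual comparison of the Galois actions on the rows and on the columns of the generalized decomposition matrix (compare Section~3 of \cite{Sambale}).

\begin{Lemma}\label{columns}
Suppose that for every $u\in D$ there exists $t\in G$ such that $^tu=u^n$ and $^t\phi=\phi$ for all $\phi\in\IBr(b_u)$. Then $\gamma$ fixes every $\chi\in\Irr(B)$.
\end{Lemma}
\begin{proof}
By conjugation the hypothesis holds for every $B$-subsection $(u,b)$. Let $\chi\in\Irr(B)$, let $u\in G$ be a $p$-element, and let $s\in\C_G(u)=\C_G(u^n)$ be $p$-regular. Brauer's second main theorem gives
\[\chi(us)=\sum_b\sum_{\phi\in\IBr(b)}d^u_{\chi\phi}\phi(s),\qquad
\gamma(\chi(us))=\chi(u^ns)=\sum_b\sum_{\phi\in\IBr(b)}d^{u^n}_{\chi\phi}\phi(s),\]
where $b$ runs through the blocks of $\C_G(u)$ with $b^G=B$. Given $b$, we choose $t$ as in the hypothesis. Then
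\[d^{u^n}_{\chi\phi}=d^{\,{}^tu}_{\chi,{}^t\phi}=d^u_{\chi\phi}\]
for all $\phi\in\IBr(b)$. Hence the two sums agree.
\end{proof}

\subsection{Alperin's weight conjecture}
A \emph{weight} of a finite group $H$ is a pair $(P,\psi)$, where $P\le H$ is a $p$-subgroup and $\psi\in\Irr(\N_H(P)/P)$ has defect $0$. It belongs to the block $\beta^H$, where $\beta$ is the block of $\N_H(P)$ containing $\psi$. For a block $b$ of $H$ let $w(b)$ be the number of $H$-conjugacy classes of weights belonging to $b$. The following statement was conjectured by Alperin \cite{Alperin}. It is the main theorem of \cite{OpenAI}.

\begin{Theorem}\label{awc}
For every block $b$ of a finite group we have $l(b)=w(b)$.
\end{Theorem}

We need some facts on normal subgroups (see Chapters~8 and 9 of \cite{Navarro}). Let $C\unlhd H$ such that $H/C$ is a $p$-group, and let $b$ be a block of $C$.
\begin{enumerate}[(a)]
\item\label{unique} Exactly one block $\widetilde{b}$ of $H$ covers $b$. If $b$ is $H$-stable, then $b$ and $\widetilde{b}$ have the same block idempotent.
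\item\label{defect} There is a defect group $P$ of $\widetilde{b}$ such that $P\cap C$ is a defect group of $b$ and $PC$ is the stabilizer of $b$ in $H$.
\item\label{green} If $b$ is $H$-stable, then $l(\widetilde{b})$ is the number of $H$-orbits on $\IBr(b)$.
\end{enumerate}

The next lemma is well known. We include the argument in the form in which it will be used.

\begin{Lemma}\label{radical}
Let $(P,\psi)$ be a weight belonging to a block $b$ of $H$. Then $\pcore_p(H)\le P$. Moreover, there is a $b$-subpair $(P,\beta)$ such that $\beta$ has defect group $\Z(P)$ and
\[\pcore_p\bigl(\N_H(P,\beta)/\C_H(P)\bigr)=P\C_H(P)/\C_H(P).\]
\end{Lemma}
\begin{proof}
Since $\N_H(P)/P$ has a character of defect $0$, it has no nontrivial normal $p$-subgroup. Hence $P$ is self-normalizing in the $p$-group $P\pcore_p(H)$, and $\pcore_p(H)\le P$ follows.

Let $\theta$ be an irreducible constituent of the restriction of $\psi$ to $P\C_H(P)/P\cong\C_H(P)/\Z(P)$. Then $\theta$ has defect $0$. The block $\beta$ of $\C_H(P)$ containing $\theta$ has defect group $\Z(P)$, and $\theta$ is its only irreducible character with $\Z(P)$ in the kernel. Hence $I:=\N_H(P,\beta)$ is the stabilizer of $\theta$ in $\N_H(P)$. Since $\beta$ is covered by the block of $\psi$, the pair $(P,\beta)$ is a $b$-subpair.

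The Clifford correspondent of $\psi$ in $\Irr(I/P)$ has defect $0$. Let $X/P\C_H(P):=\pcore_p(I/P\C_H(P))$. Restricting to the normal subgroup $X/P$, we find a character of defect $0$ which lies over $\theta$. By \eqref{unique} and \eqref{defect}, its block has a defect group of order $|X:P\C_H(P)|$. Thus $X=P\C_H(P)$.
\end{proof}

Now we derive a criterion for the invariance of Brauer characters. The construction in the proof is a simple instance of the Clifford theory of weights (see \cite{NavarroTiep} for a general treatment).

\begin{Lemma}\label{extension}
Let $C\unlhd H$ such that $H/C$ is a $p$-group. Let $b$ be an $H$-stable block of $C$, and let $\widetilde{b}$ be the block of $H$ covering $b$. Suppose that $PC=H$ for every weight $(P,\psi)$ belonging to $\widetilde{b}$. Then $H$ fixes every $\phi\in\IBr(b)$.
\end{Lemma}
\begin{proof}
We show $w(b)\le w(\widetilde{b})$. Let $(Q,\theta)$ be a weight belonging to $b$. Set $M:=\N_C(Q)/Q$ and $\widetilde{M}:=\N_H(Q)/Q$. Then $\widetilde{M}/M$ is a $p$-group. Let $\beta$ be the block of $\widetilde{M}$ covering the block $\{\theta\}$ of $M$. By \eqref{defect}, $\beta$ has a defect group $P/Q$ which fixes $\theta$ and intersects $M$ trivially. Thus $P\cap C=Q$. This implies $\N_H(P)\le\N_H(Q)$ and
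\[\N_{\widetilde{M}}(P/Q)=\N_H(P)/Q.\]
Let $\beta_0$ be the Brauer correspondent of $\beta$ in this group. Its defect group $P/Q$ is normal. Hence $\beta_0$ contains a character $\psi$ of $\N_H(P)/P$, and $\psi$ has defect $0$ as a character of that quotient. Thus $(P,\psi)$ is a weight of $H$.

We check that $(P,\psi)$ belongs to $\widetilde{b}$. For a subgroup $Y$ of a group $X$ let $s_Y:\Z(FX)\to\Z(FY)$ be the linear map which deletes the coefficients outside $Y$. We denote central characters of blocks by $\lambda$. Let $e\in FC$ be the common block idempotent of $b$ and $\widetilde{b}$, and let $\overline{e}\in FM\cap\Z(F\widetilde{M})$ be the image of $s_{\N_H(Q)}(e)=s_{\N_C(Q)}(e)$. Since $Q\le\N_H(P)\le\N_H(Q)$, the image of $s_{\N_H(P)}(e)$ in $F[\N_H(P)/Q]$ is $s_{\N_H(P)/Q}(\overline{e})$. For the block $\beta_1$ of $\N_H(P)$ containing $\psi$ we obtain
\[\lambda_{\beta_1}\bigl(s_{\N_H(P)}(e)\bigr)=\lambda_{\beta_0}\bigl(s_{\N_H(P)/Q}(\overline{e})\bigr)=\lambda_\beta(\overline{e})=\lambda_{\{\theta\}}(\overline{e})=1.\]
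The last equation holds because $(Q,\theta)$ belongs to $b$. This shows $\beta_1^H=\widetilde{b}$.

By hypothesis $PC=H$, and so $\N_H(Q)=P\N_C(Q)$. Hence $\theta$ is $\widetilde{M}$-invariant, and $\{\theta\}$ is the only block of $M$ covered by $\beta$. Therefore $(P,\psi)$ determines successively $Q=P\cap C$, $\beta_0$, $\beta$ and $\theta$, in a way which is compatible with conjugation in $H$. So if two weights of $b$ give rise to $H$-conjugate weights of $\widetilde{b}$, then they are themselves $H$-conjugate. They are even $C$-conjugate, because $H=CP$ and $P$ fixes $(Q,\theta)$. This proves $w(b)\le w(\widetilde{b})$.

Now Theorem~\ref{awc} yields $l(b)\le l(\widetilde{b})$. By \eqref{green}, all $H$-orbits on $\IBr(b)$ have length $1$.
\end{proof}

\subsection{The action on $\IBr(b_u)$}
The preceding lemmas lead to a condition which involves only the fusion system.

\begin{Theorem}\label{criterion}
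Suppose that for every $\FF$-centric subgroup $Q\le D$ and every $u\in Q$ there exists $\alpha\in\pcore_p(\Aut_{\FF}(Q))$ with $\alpha(u)=u^n$. Then $\gamma$ fixes every $\chi\in\Irr(B)$.
\end{Theorem}
\begin{proof}
Let $u\in D$. Since $\pcore_p(\Aut_{\FF}(D))=\Inn(D)$, there is $t\in D$ with $^tu=u^n$. We set
\[C:=\C_G(u),\qquad H:=C\langle t\rangle.\]
Then $C\unlhd H$, and $H/C$ is a $p$-group. We have $^t(\langle u\rangle,b_u)\le{^t(D,b_D)}=(D,b_D)$. By the uniqueness of subpairs, $b_u$ is $H$-stable. Let $\widetilde{b}$ be the block of $H$ covering $b_u$. In view of Lemmas~\ref{columns} and \ref{extension}, it suffices to prove $PC=H$ for every weight $(P,\psi)$ belonging to $\widetilde{b}$.

Choose $(P,\beta)$ as in Lemma~\ref{radical}. Since $\langle u\rangle\unlhd H$, we have $u\in P$. In particular $\C_G(P)\le C$ and $\C_H(P)=\C_G(P)$. Let $e$ be the common block idempotent of $b_u$ and $\widetilde{b}$. As $(P,\beta)$ is a $\widetilde{b}$-subpair, $\Br_P(e)$ acts as the identity on $\beta$. This means $(\langle u\rangle,b_u)\le(P,\beta)$, so $(P,\beta)$ is also a $B$-subpair.

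Choose $g\in G$ with $^g(P,\beta)\le(D,b_D)$. Since $\beta$ has defect group $\Z(P)$, the subgroup $^gP$ is $\FF$-centric (see Section~IV.3 of \cite{AKO}). Conjugation by $g$ identifies
\[A:=\N_G(P,\beta)/\C_G(P)\]
with $\Aut_{\FF}({^gP})$. Applying the hypothesis to $^gu\in{^gP}$, we find $x\in\N_G(P,\beta)$ such that $^xu=u^n$ and $x\C_G(P)\in\pcore_p(A)$. Then $x\in tC\subseteq H$. Thus $x\C_G(P)$ lies in the subgroup $A_H:=\N_H(P,\beta)/\C_G(P)$ of $A$. Lemma~\ref{radical} gives
\[x\C_G(P)\in\pcore_p(A)\cap A_H\le\pcore_p(A_H)=P\C_G(P)/\C_G(P).\]
Hence $t\in xC\subseteq PC$, and $PC=H$ follows.
\end{proof}

\section{Gluck's conjecture}
It remains to put the two parts together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n:=\widetilde{\gamma}$. For $\theta\in\Irr(D)$ and $x\in D$ we have $\theta(x^n)=\gamma(\theta(x))=\theta(x)$. Hence $x^n$ is conjugate to $x$ in $D$. The fusion system of $B$ is saturated, so Theorem~\ref{fusion} provides the hypothesis of Theorem~\ref{criterion}.
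\end{proof}

If $D$ is rational, then Theorem~\ref{main} applies to every $\gamma\in\GG$.

\begin{Theorem}
Conjecture~\ref{gluck} holds for every $2$-block of every finite group.
\end{Theorem}

\subsection{Special cases}
The field in Theorem~\ref{main} can be written down explicitly.

\begin{Corollary}\label{field}
Let $D'\le\Z(D)$, and let $p^f:=\max\{|\Z(\theta):\Ker(\theta)|:\theta\in\Irr(D)\}$. Then the values of every $\chi\in\Irr(B)$ lie in $\QQ_{p^fm}$, and the generalized decomposition numbers of $B$ lie in $\QQ_{p^f}$.
\end{Corollary}
\begin{proof}
Let $\theta\in\Irr(D)$. Since $D/\Z(\theta)$ is abelian, $\theta$ vanishes outside $\Z(\theta)$ (see Chapter~2 of \cite{Isaacs}). On $\Z(\theta)$ it is a multiple of a linear character of order $|\Z(\theta):\Ker(\theta)|$. Hence every $\gamma\in\GG$ which fixes $\QQ_{p^f}$ pointwise also fixes $\theta$. By Theorem~\ref{main} it fixes every $\chi\in\Irr(B)$. As $\gamma$ fixes all Brauer characters, it then fixes the numbers $d^u_{\chi\phi}\in\QQ_{p^a}$ as well.
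\end{proof}

For example, let $D$ be a direct product of extraspecial groups and an elementary abelian group. Then $p^f\le p$, although $D$ may have exponent $p^2$. For $p=2$ all generalized decomposition numbers of $B$ are rational integers in this case.

Finally we show that the action on the sets $\IBr(b_u)$ is a real obstruction. In Conjecture~\ref{gluck} it is not enough to assume that $\GG$ fixes every conjugacy class of subsections.

\begin{Proposition}\label{example}
There is a group $G$ of order $96$ with only one $2$-block such that the Sylow $2$-subgroups have class $2$ and $\GG$ fixes every conjugacy class of $2$-elements, but some $\chi\in\Irr(G)$ is not $2$-rational.
\end{Proposition}
\begin{proof}
Let $u\in D_8$ be an element of order $4$, and let
\[G:=\{(x,y)\in D_8\times S_4:x\in\langle u\rangle\Longleftrightarrow y\in A_4\}.\]
Let $V\unlhd S_4$ be the normal four-group. Then $\langle u\rangle\times V$ is a self-centralizing normal $2$-subgroup, so $G$ has only one $2$-block. A Sylow $2$-subgroup is nonabelian and embeds in $D_8\times D_8$. Hence it has class $2$ and exponent $4$.

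An element $(u^i,v)$ with $v\in V$ is inverted by $(r,\tau)$, where $r\in D_8\setminus\langle u\rangle$ and $\tau$ is a transposition commuting with $v$. Every other $2$-element has the form $(r,y)$ with $r^2=1$ and $y$ an odd permutation. It is inverted by $(1,v)$ for a suitable $v\in V$. Thus $\GG$ fixes the classes of $2$-elements.

On the other hand, no odd permutation in $S_4$ centralizes $(123)$. Therefore $g:=(u,(123))$ is not conjugate to $g^7=(u^{-1},(123))$ in $G$. So the element $\gamma\in\GG$ with $\widetilde{\gamma}=7$ moves some irreducible character.
\end{proof}

We do not know whether the converse of Conjecture~\ref{gluck} holds, that is, whether a defect group of class $2$ must be rational when all characters of the $2$-block are $2$-rational.

\end{document}
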